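\documentclass[]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\title{On the Dimension of Moduli Spaces of Stable Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sEnd}{\mathcal End}

\begin{document}

\begin{abstract}
Let $X$ be a smooth polarized complex projective variety of dimension $n\geq 3$. We determine how fast the dimension of the moduli space of stable reflexive sheaves of rank $r\geq 2$ on $X$ grows with the discriminant. For discriminant at most $m$, the largest component has dimension
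$$\frac{r}{(n-1)!\,\delta^{n-2}}\,m^{n-1}+O(m^{n-2}),$$
where $\delta$ is the least degree of an effective divisor on $X$. The same formula holds for vector bundles when $r\geq n$. The components of nearly maximal dimension all come from one elementary transformation along a divisor of degree $\delta$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
We begin with what is known about the dimension of moduli spaces of sheaves, and then state our results.

Let $X\subset\PP^N$ be a smooth projective variety of dimension $n$ with hyperplane class $H$. Stability always means slope stability with respect to $H$. Fix an integer $r\geq 2$. We normalize the discriminant of a sheaf $F$ of rank $r$ as
$$\Delta(F)=\Big(c_2(F)-\frac{r-1}{2r}\,c_1(F)^2\Big)\cdot H^{n-2}.$$
Stable sheaves have quasi-projective moduli spaces, constructed by Maruyama \cite{Ma}. Deformation theory gives the following estimate, cf. \cite[Section 4.5]{HL}. We write $\ext^i$ for $\dim\Ext^i$.

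\begin{theorem}
The dimension of the moduli space at a stable sheaf $F$ lies between $\ext^1(F,F)-\ext^2(F,F)$ and $\ext^1(F,F)$.
\end{theorem}

On a surface, the dimension is known once the discriminant is large. This is due to Donaldson, Gieseker, Li, O'Grady and others, cf. \cite[Chapter 9]{HL}.

\begin{theorem}
If $n=2$ and $\Delta\gg0$, the moduli space of stable sheaves of rank $r$ with fixed determinant and discriminant $\Delta$ has dimension $2r\Delta-(r^2-1)\chi(\OO_X)$.
\end{theorem}

From now on $n\geq 3$. Fix a line bundle $L$, and let $\mathcal M(m)$ be the moduli space of stable reflexive sheaves of rank $r$ and determinant $L$ with $\Delta\leq m$. We put no condition on the higher Chern classes. Reflexivity is needed, since modifying a sheaf at points adds arbitrarily many parameters without changing $\Delta$. Our problem is to find $\dim\mathcal M(m)$, the largest dimension of a component.

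The expected dimension is a poor guide here. On $\PP^3$ it is $4r\Delta-r^2+1$. But Barth and Hulek \cite{BH} found a family of rank two bundles with $c_1=0$ and $c_2=2k+1$ that has dimension $3k^2+10k+8$, and Ellingsrud and Str\o mme \cite{ES} showed that it fills a component. Hartshorne \cite[Section 9]{H} found a component of rank two reflexive sheaves with $c_1=-1$ and dimension $c_2^2+3c_2+1$. Many more oversized components are now known; see \cite{E}, \cite{KTT}, and \cite{FS} for a recent account. Kleppe \cite{K} gave lower bounds in terms of Betti numbers.

In the other direction, $\dim\mathcal M(m)$ is finite by the boundedness theorems of \cite{Ma2} and \cite{La1}; see also \cite{La2} for effective estimates. The lack of general results on the dimension was pointed out in \cite{MR}, already for rank two on $\PP^3$. We know of no asymptotically sharp upper bound in the literature on any variety of dimension at least three.

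We give such a bound for every variety and every rank. Let $\delta$ be the least degree $D\cdot H^{n-1}$ of a nonzero effective divisor $D$ on $X$, and set
$$\kappa=\frac{r}{(n-1)!\,\delta^{n-2}}.$$

\begin{theorem}
\label{main}
As $m\to\infty$, we have
$$\dim\mathcal M(m)=\kappa\, m^{n-1}+O(m^{n-2}).$$
If $r\geq n$, the same formula holds for the open subset of $\mathcal M(m)$ that parametrizes vector bundles.
\end{theorem}

So the leading term depends on $X$ only through $n$ and $\delta$. The number $\kappa\Delta^{n-1}$ does not change when $H$ is replaced by a multiple, so the theorem also holds for any ample $H$. On projective space we can fix $c_2$ exactly.

\begin{corollary}
\label{Pn}
Fix $r\geq n\geq 3$ and $c_1$. The largest component of the moduli of stable bundles of rank $r$ on $\PP^n$ with first Chern classes $c_1,c_2$ has dimension $\frac{r}{(n-1)!}\,c_2^{\,n-1}+O(c_2^{\,n-2})$. On $\PP^3$ this is $\frac r2c_2^2+O(c_2)$.
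\end{corollary}

For example, take $r=3$, $c_1=-1$ and $c_2=100$ on $\PP^3$. The expected dimension is $1188$, while the leading term in Corollary \ref{Pn} is $15000$. The kernels of the surjections $\OO_{\PP^3}^{\oplus3}\to\OO_{\Pi}(100)$, where $\Pi$ is a plane, form a family of dimension $15447$.

Every component of nearly maximal dimension has a similar shape. Elementary transformations are recalled in Section \ref{examples}.

\begin{theorem}
\label{structure}
For every $A$ there is a constant $B$ such that the following holds for $m\gg0$. Suppose a component of $\mathcal M(m)$ has dimension at least $\kappa m^{n-1}-Am^{n-2}$. Then its very general member is an elementary transformation, along a prime divisor of degree $\delta$, of a reflexive sheaf $G$ with $\Delta(G)\leq B$ and $\mu_{\max}(G)-\mu_{\min}(G)\leq B$.
\end{theorem}

The reason is that a sheaf with many deformations must be very unstable on some divisor. For a prime divisor $D$, let $C$ be the normalization of a general linear curve section of $D$, and let $F_C$ be the pullback of $F$ to $C$. Define
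$$\rho(F)=\sup_D\ \frac{\mu_{\max}(F_C)-\mu_{\min}(F_C)}{\deg D}.$$

\begin{theorem}
\label{tangent}
Let $m\geq1$, and let $F$ be a semistable reflexive sheaf of rank $r$ with $\Delta(F)\leq m$. Then $\ext^1(F,F)=O(m^{n-1})$. Moreover,
$$\ext^1(F,F)=O\Big(m^{n-2}\big(m^{\frac{n-2}{n-1}}+\rho(F)\big)\Big).$$
\end{theorem}

The closest earlier results of this kind concern Chow varieties. Eisenbud and Harris \cite{EH} and Lehmann \cite{Le} showed that the largest families of cycles come from divisors on a subvariety. Our proof uses Maruyama's elementary transformations in the manner of Hartshorne's reduction step \cite[Section 9]{H}. That step concerns rank two sheaves and planes in $\PP^3$; surfaces of higher degree are used for particular bundles in \cite{KTT}. Two further steps are needed here. Proposition \ref{divisor} produces an unstable divisor from the size of $\Ext^1(F,F)$. Proposition \ref{cost} counts the parameters of an elementary transformation with the sharp constant in every rank.

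We work over $\mathbb C$ and write $h=H^n$ and $y_+=\max(y,0)$. Unless we say otherwise, the constants implied by $O(\cdot)$ depend only on $X$, $H$ and $r$. In the lower bound of Theorem \ref{main} they also depend on $L$.

\section{Sheaves with many moduli}
\label{examples}
This section proves the lower bound in Theorem \ref{main}. We start from a fixed stable sheaf and modify it along a divisor of least degree.

Let $F$ be reflexive of rank $r$. It is locally free outside codimension three, and its restriction to a prime divisor $D$ is a torsion-free $\OO_D$-module. Let $F(\eta)$ be the fiber of $F$ at the generic point $\eta$ of $D$. Take a subspace $W\subset F(\eta)$ of dimension $k$, where $0<k<r$, and put $l=r-k$. Let $Q$ be the image of $F$ in $F(\eta)/W$. The \emph{elementary transformation} of $F$ defined by $W$ is
$$F_W=\ker(F\to Q).$$
It is reflexive, because $Q$ is torsion-free on $D$. We have $F(-D)\subset F_W\subset F$. The construction can be reversed: $F(-D)$ is the elementary transformation of $F_W$ defined by the image $W'$ of $F(-D)(\eta)$ in $F_W(\eta)$. This subspace has dimension $l$.

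Let $T\subset X$ be a general linear surface section and $\Gamma=D\cap T$. Then $\Gamma$ is an integral curve and $Q_\Gamma=Q|_\Gamma$ is torsion-free of rank $l$. Set $\deg Q_\Gamma=\chi(Q_\Gamma)-l\chi(\OO_\Gamma)$. As a sheaf on $T$, $Q_\Gamma$ has Chern character $(0,\ l\Gamma,\ \deg Q_\Gamma-\frac l2\Gamma^2)$. Since $\Delta=\frac{1}{2r}c_1^2-\mathrm{ch}_2$ on $T$, we get
\begin{equation}
\label{chern}
\Delta(F_W)=\Delta(F)+\deg Q_\Gamma-\frac lr\,c_1(F)\cdot\Gamma-\frac{kl}{2r}\,\Gamma^2 .
\end{equation}

The stability argument in the next lemma is standard, cf. \cite[Section 5.2]{HL}.

\begin{lemma}
\label{kernel}
Fix a semistable reflexive sheaf $G$ of rank $r$ and a prime divisor $D$ of degree $d$. For $a\gg0$, let $F$ be the kernel of a general map $\varphi:G\to\OO_D(a)$. Then $F$ is stable and reflexive, $\det F=(\det G)(-D)$, and $\Delta(F)-da$ is independent of $a$. If $G$ is locally free and $r\geq n$, then $F$ is locally free. These sheaves form a family of dimension at least
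$$\frac{rd}{(n-1)!}\,a^{n-1}-O(a^{n-2})$$
in the moduli space, where the implied constant depends on $G$ and $D$.
\end{lemma}

\begin{proof}
Choose $a_0$ such that $\sHom(G,\OO_D)(a_0)$ is globally generated, and let $a\geq a_0$. On the part of $D$ where $G$ is locally free, a general $\varphi$ vanishes in codimension $r$ or nowhere. Hence $\varphi$ is surjective outside codimension two in $D$, and (\ref{chern}) gives the claim on $\Delta(F)$. If $G$ is locally free and $r\geq n$, then $\varphi$ is surjective everywhere. In this case $F$ is locally free, since $\OO_D$ has homological dimension one.

For stability, take a subsheaf of $F$ of rank $b$ with $0<b<r$, and let $S$ be its saturation in $G$. If $\varphi(S)\neq0$, then
$$\mu(S\cap F)=\mu(S)-\frac db<\mu(G)-\frac dr=\mu(F).$$
So $F$ is stable unless $\varphi$ kills a nonzero saturated subsheaf $S\subset G$ with $\mu(S)\geq\mu(G)-\frac dr$. By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, these subsheaves are parametrized by a scheme of finite type, which does not depend on $a$. For each of them there is a map $\varphi_0:G\to\OO_D(a_0)$ with $\varphi_0(S)\ne0$. Then $f\varphi_0(S)\neq0$ for every nonzero $f\in H^0(\OO_D(a-a_0))$. Hence the maps that kill $S$ have codimension at least $h^0(\OO_D(a-a_0))$. This tends to infinity with $a$, so a general $\varphi$ kills no such $S$.

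Finally, $\Hom(G,\OO_D(a))$ has dimension $\frac{rd}{(n-1)!}a^{n-1}+O(a^{n-2})$. By generic flatness, a dense open subset of it maps to the moduli space. We bound the fibers of this map. Two general maps with the same kernel in $G$ differ by a rational function on $D$. This function is a unit outside codimension two, so it is constant. Thus the embedding $F\to G$ determines $\varphi$ up to a scalar. Since $G(-D)\subset F$, we have $\dim\Hom(F,G)\leq\dim\Hom(G(-D),G)$. So the fibers have bounded dimension.
\end{proof}

\begin{proposition}
\label{lower}
We have $\dim\mathcal M(m)\geq\kappa m^{n-1}-O(m^{n-2})$. If $r\geq n$, this holds for the open subset of vector bundles as well.
\end{proposition}

\begin{proof}
Let $D$ be an effective divisor of degree $\delta$. It is prime, by the minimality of $\delta$. For $b\gg0$, pick a smooth irreducible divisor $D_0\in|L^{-1}(rbH-D)|$. Apply Lemma \ref{kernel} to $\OO_X(b)^{\oplus r}$ and $D_0$. We get a stable reflexive sheaf $G$ with determinant $L(D)$, which is locally free if $r\geq n$. Fix $G$, and apply the lemma to $G$ and $D$ with the largest $a$ for which $\Delta(F)\leq m$. Then $a=m/\delta+O(1)$, and the bound follows.
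\end{proof}

\section{Sheaves on curves and surfaces}
Here we collect the estimates used for the upper bound. We measure the instability of a sheaf on a general curve. Then we show that the discriminant of a bundle on a surface limits its instability on every curve.

\subsection{Slopes on a general curve}
Let $Z$ be a smooth projective variety of dimension $e\geq2$. Let $\nu:Z\to\PP^N$ be a morphism that is birational onto its image, and let $d$ be the degree of the image. We will take $Z$ to be a linear section of $X$ or a resolution of a prime divisor. A \emph{general curve} $C\subset Z$ is the preimage of a general linear space of codimension $e-1$. It is smooth and irreducible, and it avoids any given subset of codimension two.

Let $G$ be a torsion-free sheaf of rank $q$ on $Z$. Write $\mu_1\geq\dots\geq\mu_q$ for the Harder--Narasimhan slopes of the bundle $G_C=G|_C$, each repeated according to its rank. We call them the \emph{slopes} of $G$, and put $s(G)=\mu_1-\mu_q$. In characteristic zero, tensor products and exterior powers of semistable bundles on $C$ are semistable. So the slopes of a tensor product or an exterior power are the corresponding sums of slopes.

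The next two lemmas are the Le Potier--Simpson estimate and the Grauert--M\"ulich theorem, cf. \cite[Chapter 3]{HL}. We include the usual proofs, because $\OO_Z(1)$ need not be ample and we need constants that depend only on $d$.

\begin{lemma}
\label{sections}
We have
$$h^0(Z,G)\leq\frac{1}{e!\,d^{e-1}}\sum_{i=1}^q(\mu_i+ed)_+^{\,e}.$$
\end{lemma}

\begin{proof}
Cut $Z$ down to $C$ by general members of $\nu^*|\OO(1)|$. At each stage the restriction of $G$ is torsion-free, and its very negative twists have no sections. The restriction sequences give
$$h^0(G)\leq\sum_{j\in\mathbb N^{e-1}}h^0\big(G_C(-|j|)\big),$$
where $|j|$ is the sum of the entries of $j$. A semistable bundle of slope $\mu$ has at most $(\mu+1)_+$ times its rank independent sections. Hence $h^0(G_C(-|j|))\leq d\sum_i(\frac{\mu_i}{d}+1-|j|)_+$. Comparison with an integral gives
$$\sum_{j\in\mathbb N^{e-1}}(y-|j|)_+\leq\frac{(y+e-1)_+^{\,e}}{e!},$$
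and the lemma follows.
\end{proof}

\begin{lemma}
\label{GM}
Suppose $\mu_k-\mu_{k+1}>d$. Then there is a saturated subsheaf of $G$ whose restriction to a general curve $C$ is the step of rank $k$ in the Harder--Narasimhan filtration of $G_C$.
\end{lemma}

\begin{proof}
Let $V=H^0(\OO_{\PP^N}(1))$, and let $R$ be the kernel of $V\otimes\OO_Z\to\OO_Z(1)$. The bundle $R_C$ has degree $-d$ and lies in a trivial bundle. So all its slopes are at least $-d$.

Consider the incidence variety $I\subset Z\times|\OO_{\PP^N}(1)|^{e-1}$. The general fibers of the second projection are the general curves. The first projection $\pi:I\to Z$ is a bundle of products of projective spaces, and $T_{I/Z}|_C$ is a direct sum of quotients of $R_C$. The relative Harder--Narasimhan filtration gives a saturated subsheaf $G'\subset\pi^*G$ of rank $k$. Its derivative along the fibers of $\pi$ is a map
$$T_{I/Z}\to\sHom(G',\pi^*G/G').$$
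On $C$, the slopes of the source are at least $-d$ and those of the target are less than $-d$. So the map is zero. Hence $G'$ is constant along the general fiber of $\pi$, and it comes from a saturated subsheaf of $G$.
\end{proof}

In particular, a semistable sheaf $F$ of rank $r$ on $X$ satisfies
\begin{equation}
\label{spread}
s(F)\leq(r-1)h.
\end{equation}

\subsection{Bundles on a surface}
Let $T\subset X$ be a smooth linear surface section, and let $E$ be a vector bundle of rank $r$ on $T$. The constants below do not depend on $T$. If $F$ is reflexive on $X$ and $T$ is general, then $F|_T$ is a vector bundle with the same $\Delta$ and $s$ as $F$.

\begin{lemma}
\label{surface}
For $j\geq0$ we have
$$h^1\big(T,\sEnd(E)(-j)\big)\leq 2r\Delta(E)+O\big(s(E)^2+j+1\big).$$
In particular, $\Delta(E)\geq-O(s(E)^2+1)$.
\end{lemma}

\begin{proof}
By Riemann--Roch,
$$\chi\big(\sEnd(E)(-j)\big)=\tfrac12r^2hj^2-2r\Delta(E)+O(j+1).$$
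Lemma \ref{sections} gives $h^0(\sEnd(E)(-j))=O(s(E)^2+1)$. Put $y=jh+K_T\cdot H+2h$, and let $\mu_1,\dots,\mu_r$ be the slopes of $E$. By Serre duality and Lemma \ref{sections},
$$h^2\big(\sEnd(E)(-j)\big)\leq\frac1{2h}\sum_{a,b}(\mu_a-\mu_b+y)^2=\tfrac12r^2hj^2+O\big(s(E)^2+j+1\big),$$
since the terms that are linear in $\mu_a-\mu_b$ cancel. Now use $h^1=h^0+h^2-\chi$. The last claim is the case $j=0$.
\end{proof}

Let $\Gamma\subset T$ be an integral curve of degree $d$. Its arithmetic genus is at most $d^2/2$. By adjunction and the Hodge index theorem, $-O(d)\leq\Gamma^2\leq d^2$. Another integral curve $\Gamma'\subset T$ lies on a hypersurface of degree $\deg\Gamma'$ that does not contain $\Gamma$, namely a general cone. Therefore every effective divisor $\Theta$ on $T$ satisfies
\begin{equation}
\label{bezout}
\Theta\cdot\Gamma\leq d\deg\Theta.
\end{equation}

Let $\nu:C\to\Gamma$ be the normalization and $E_C=\nu^*E$. For a subbundle $S\subset E_C$ of rank $k$, define its \emph{excess} by
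$$x(S)=\deg S-k\,\mu(E_C).$$

\begin{lemma}
\label{drop}
Let $E'$ be the kernel of $E\to\nu_*(E_C/S)$. Then
$$\Delta(E')=\Delta(E)-x(S)+O(d^2)\qquad\text{and}\qquad s(E')\leq s(E)+d.$$
Consequently, every subbundle $S\subset E_C$ satisfies
\begin{equation}
\label{excess}
x(S)\leq\Delta(E)+O\big(s(E)^2+d^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_\Gamma$ be the image of $E$ in $\nu_*(E_C/S)$. The cokernel is a quotient of $\nu_*E_C/E|_\Gamma$, so it has length $O(d^2)$. Hence $\deg Q_\Gamma=\deg(E_C/S)+O(d^2)$. The formula for $\Delta(E')$ now follows from the computation (\ref{chern}).

Restrict the inclusions $E(-\Gamma)\subset E'\subset E$ to a general curve in $T$. They show that the largest slope does not go up, and that the smallest slope goes down by at most $d$. For (\ref{excess}), apply the last claim of Lemma \ref{surface} to the vector bundle $E'$.
\end{proof}

We will use this lemma as follows. Let $F$ be reflexive on $X$, let $D$ be a prime divisor of degree $d$, and let $Z\to D$ be a resolution. A general curve $C\subset Z$ is the normalization of $\Gamma=D\cap T$ for a general $T$. A subspace $W\subset F(\eta)$ defines a saturated subsheaf of the pullback of $F$ to $Z$ modulo torsion. Hence it defines a subbundle $W_C\subset F_C$. The restriction of $F_W$ to $T$ is the bundle $E'$ attached to $E=F|_T$ and $S=W_C$. Thus
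\begin{equation}
\label{step}
\Delta(F_W)=\Delta(F)-x(W_C)+O(d^2),\qquad s(F_W)\leq s(F)+d.
\end{equation}
We call $W$ \emph{destabilizing} if $W_C$ is a nonzero proper step of the Harder--Narasimhan filtration of $F_C$.

\section{Unstable divisors}
In this section we prove Theorem \ref{tangent}. Take an element of lowest degree in the graded module $\bigoplus_j\Ext^1(F,F(j))$. The module grows slowly just above that degree, so a form of low degree kills the element. We will see that $F$ is very unstable on a component of the zero locus of this form.

A reflexive sheaf $F$ has homological dimension at most $n-2$. So for $j\gg0$, Serre duality gives
$$\Ext^1(F,F(-j))^*=\Ext^{n-1}(F,F\otimes K_X(j))=0.$$
Let $J(F)$ be the largest $j\geq0$ with $\Ext^1(F,F(-j))\neq0$. If there is none, put $J(F)=0$.

\begin{proposition}
\label{divisor}
There are constants $A_1,A_2>0$, depending only on $X$, $H$ and $r$, with the following property. Let $F$ be reflexive of rank $r$, let $J=J(F)$, and let $M\geq\max(\Delta(F),s(F)^2,1)$.
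\begin{enumerate}
\item[(a)] We have $J=O(M)$, and $\ext^1(F,F(-j))\leq A_1M^{n-2}(J+1)$ for all $j\geq0$.
\item[(b)] Suppose $J\geq A_2M^{\frac{n-2}{n-1}}$. Then $\rho(F)\geq J/2$. Moreover, there are a prime divisor $D$ of degree $d=O(M/J)$ and a destabilizing subspace $W\subset F(\eta)$ with $x(W_C)\geq dJ/4r$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove the statement for all smooth linear sections of $X$ of dimension at least three, by induction on the dimension. The constants are uniform, because those of the previous section do not depend on $T$. We keep the letters $X$ and $n$ for the section under consideration.

Let $X'$ be a general hyperplane section. The sheaf $F'=F|_{X'}$ is reflexive and has the same $\Delta$ and $s$ as $F$. There are exact sequences
$$\Ext^1(F,F(-j-1))\to\Ext^1(F,F(-j))\to\Ext^1_{X'}(F',F'(-j)).$$
For $0\leq j\leq J$, the last space has dimension $O((M+J)^{n-2})$. This is Lemma \ref{surface} if $n=3$, and it follows from (a) for $X'$ if $n>3$. Summing, we find a constant $a_1$ such that
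\begin{equation}
\label{growth}
\ext^1(F,F(-j))\leq a_1(M+J)^{n-2}(J-j+1)\qquad\text{for }0\leq j\leq J.
\end{equation}
Since $h^0(\OO_X(p))\geq\binom{p+n}{n}$, we can choose a positive integer $p$ with
\begin{equation}
\label{p}
p=O\big((M+J)^{\frac{n-2}{n-1}}\big),\qquad h^0(\OO_X(p))>a_1(M+J)^{n-2}(p+1).
\end{equation}

Assume first that $J\geq a_2p$. Here $a_2>2h+2r$ is a constant that will be fixed below. Take a nonzero class $u\in\Ext^1(F,F(-J))$. By (\ref{growth}) for $j=J-p$ and by (\ref{p}), there is a nonzero $f\in H^0(\OO_X(p))$ with $fu=0$.

Write the divisor of $f$ as $D_1+\dots+D_b$, where the $D_i$ are prime and may repeat. Put $\Theta_i=D_1+\dots+D_i$. Let $i$ be the first index such that $u$ maps to zero in $\Ext^1(F,F(\Theta_i-JH))$. Set $D=D_i$ and $d=\deg D$, so that $d\leq hp$. Consider the sequence
$$0\to F(\Theta_{i-1}-JH)\to F(\Theta_i-JH)\to F(\Theta_i-JH)|_D\to0.$$
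The image of $u$ in $\Ext^1(F,F(\Theta_{i-1}-JH))$ is nonzero, and it is the coboundary of a map $F\to F(\Theta_i-JH)|_D$. The target of this map is torsion-free on $D$, so the map is nonzero at $\eta$. Hence it pulls back to a nonzero map $F_C\to F_C(\Theta_i-JH)$. By (\ref{bezout}), the twist has degree at most $(hp-J)d$ on $C$. Therefore
$$\mu_{\max}(F_C)-\mu_{\min}(F_C)\geq(J-hp)d\geq dJ/2.$$
In particular $\rho(F)\geq J/2$.

It follows that two consecutive slopes of $F_C$ satisfy $\mu_k-\mu_{k+1}\geq dJ/2r>d$. Apply Lemma \ref{GM} on a resolution of $D$. It gives a destabilizing subspace $W$ of dimension $k$, and
$$x(W_C)=\frac{k(r-k)}{r}\big(\mu(W_C)-\mu(F_C/W_C)\big)\geq\frac{dJ}{4r}.$$
Compare this with (\ref{excess}). Since $d\leq hp\leq hJ/a_2$, we get
$$\frac{dJ}{4r}\leq O(M)+O(d^2)\leq O(M)+O\Big(\frac{dJ}{a_2}\Big),$$
with implied constants independent of $a_2$. Fix $a_2$ so large that the last term is at most $dJ/8r$. Then $dJ=O(M)$.

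If instead $J<a_2p$, then (\ref{p}) gives $J=O(M)$. So $J=O(M)$ in both cases, and (a) follows from (\ref{growth}). Now (\ref{p}) reads $p=O(M^{\frac{n-2}{n-1}})$. For a large constant $A_2$, the assumption of (b) therefore puts us in the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tangent}]
By (\ref{spread}), we can take $M=O(m)$ in Proposition \ref{divisor}. Part (a) gives $\ext^1(F,F)=O(m^{n-1})$. Part (b) gives $J(F)\leq A_2M^{\frac{n-2}{n-1}}+2\rho(F)$. Substituting this into (a), we obtain the second estimate.
\end{proof}

\section{The number of moduli of a sheaf}
It remains to prove the upper bound in Theorem \ref{main}, together with Theorem \ref{structure}. The proof has two steps. First we show that undoing an elementary transformation costs at most about $\kappa m^{n-2}$ parameters for each unit of discriminant. Then we remove the very unstable divisors one at a time. The sheaf that is left costs at most half as much per unit.

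\subsection{Counting parameters}
The intermediate sheaves need not be stable, so we count parameters by transcendence degree. This is the point of view of essential dimension, cf. \cite{BDH}. Fix a countable algebraically closed field $K_0\subset\mathbb C$ over which $X\subset\PP^N$ and $L$ are defined. For a coherent sheaf $F$, let $t(F)$ be the least transcendence degree over $K_0$ of an algebraically closed field $K$, with $K_0\subset K\subset\mathbb C$, over which $F$ is defined.

We use the following fact several times. Let $Y$ be a scheme locally of finite type over $K$, and let $y\in Y(\mathbb C)$. Then $y$ is defined over an extension of $K$ of transcendence degree at most $\dim_yY_{\mathbb C}$, hence at most $\dim T_yY_{\mathbb C}$.

\begin{lemma}
\label{trdeg}
If $F$ is a very general member of a component $U$ of $\mathcal M(m)$, then $\dim U\leq t(F)$. For every coherent sheaf $F$ we have $t(F)\leq\ext^1(F,F)$.
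\end{lemma}

\begin{proof}
The component $U$ is defined over $K_0$. A very general point $[F]$ lies over its generic point. So every field of definition of $F$ contains a copy of $K_0(U)$, which proves the first claim.

For the second, choose $a\gg0$ and put $b=h^0(F(a))$. A basis of $H^0(F(a))$ gives a point $y$ of the Quot scheme of $\OO_X(-a)^{\oplus b}$. Let $\Omega$ be the $\mathrm{GL}_b$-orbit of $y$. The quotient of the tangent space of the Quot scheme at $y$ by $T_y\Omega$ is $\Ext^1(F,F)$. Take an irreducible component $Y$ of the Quot scheme that contains $\Omega$. It is projective and defined over $K_0$, and $\dim Y-\dim\Omega\leq\ext^1(F,F)$.

A general linear space of codimension $\dim\Omega$ meets $\Omega$, and it meets $Y$ in dimension $\dim Y-\dim\Omega$. We can choose it over $K_0$, since the $K_0$-points of a Grassmannian are Zariski dense. A point of $\Omega$ on this linear space represents $F$. It is defined over a field of transcendence degree at most $\ext^1(F,F)$.
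\end{proof}

The next proposition is where the constant $\kappa$ comes from. To recover $F$ from $F_W$ we must choose the subspace $W'$. The tangent space of the corresponding Quot scheme is governed by a sheaf whose slopes can be close to $2\Delta(F)$, and this is too large. We count Pl\"ucker vectors instead. This leaves the total degree unchanged and brings the largest slope down to $\Delta(F)$.

\begin{proposition}
\label{cost}
Fix $B$. Let $F$ be reflexive of rank $r$ with $s(F)\leq B$, and let $M\geq\max(\Delta(F),1)$. Let $D$ be a prime divisor of degree $d\leq B$, and let $W\subset F(\eta)$ be destabilizing with excess $x=x(W_C)$. Then
$$t(F)\leq t(F_W)+\frac{r}{(n-1)!\,d^{n-2}}\,xM^{n-2}+O(M^{n-2}),$$
where the implied constant also depends on $B$.
\end{proposition}

\begin{proof}
All constants in this proof may depend on $B$. Write $F'=F_W$. Let $W'\subset F'(\eta)$ be the subspace of dimension $l$ with $F'_{W'}=F(-D)$. Then $F$ is defined over any field over which $F'$, $D$ and $W'$ are defined.

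Start with a field of definition $K$ of $F'$ that has transcendence degree $t(F')$. Divisors of degree at most $B$ form a bounded family. So after raising the transcendence degree by $O(1)$, we may assume that $D$ and a resolution $\nu:Z\to D$ are defined over $K$.

Let $P$ be the double dual of $\bigwedge^l\nu^*F'$. The line $\bigwedge^lW'$ defines a saturated subsheaf of $P$ of rank one. It is reflexive, hence a line bundle, and we denote it by $\mathcal L^{-1}$. Its inclusion in $P$ is a section $\sigma\in H^0(Z,P\otimes\mathcal L)$, which determines $W'$. By Kawamata--Viehweg vanishing, $H^1(\OO_Z)$ injects into $H^1(\OO_C)$. Thus $\dim\mathrm{Pic}(Z)\leq d^2$. After raising the transcendence degree by $O(1)$ again, we may assume that $\mathcal L$ is defined over $K$.

Let $Y\subset H^0(Z,P\otimes\mathcal L)$ be the closed subscheme of sections that satisfy the Pl\"ucker equations at the generic point of $Z$. It is defined over $K$ and contains $\sigma$. The tangent space to the cone over the Grassmannian at a nonzero point of $\bigwedge^lW'$ is $\bigwedge^{l-1}W'\wedge F'(\eta)$. Let $\mathcal T\subset P\otimes\mathcal L$ be the saturated subsheaf defined by this subspace. Then $T_\sigma Y=H^0(Z,\mathcal T)$, and so
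\begin{equation}
\label{plucker}
t(F)\leq t(F')+h^0(Z,\mathcal T)+O(1).
\end{equation}

On a general curve $C$, the bundle $\mathcal T_C$ lies in $\bigwedge^lF'_C\otimes(\det W'_C)^{-1}$ and fits into an exact sequence
\begin{equation}
\label{euler}
0\to\OO_C\to\mathcal T_C\to\sHom(W'_C,\,F'_C/W'_C)\to0.
\end{equation}
We estimate its degree, its smallest slope and its largest slope.

First apply (\ref{step}) to $(F,W)$ and to $(F',W')$. Since $\Delta(F(-D))=\Delta(F)$, we get
\begin{equation}
\label{back}
\Delta(F')=\Delta(F)-x+O(1),\qquad x(W'_C)=-x+O(1).
\end{equation}
The last term of (\ref{euler}) has degree $-r\,x(W'_C)$. Hence $\deg\mathcal T_C=rx+O(1)$.

Next, the inclusions $F(-D)\subset F'\subset F$ induce maps
$$(F_C/W_C)(-D)\to W'_C,\qquad F'_C/W'_C\to W_C,$$
which are isomorphisms at the generic point of $C$. They give an inclusion of bundles of the same rank
$$\sHom(W'_C,\,F'_C/W'_C)\subset\sHom(F_C/W_C,\,W_C)(D).$$
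Both sides have degree $rx+O(1)$, so the quotient has bounded length. Because $W$ is destabilizing, all slopes of $\sHom(F_C/W_C,W_C)$ are positive. The degree of $\OO(D)$ on $C$ is $\Gamma^2=O(1)$. By (\ref{euler}), all slopes of $\mathcal T$ are therefore at least $-O(1)$.

Finally, the largest slope of $\bigwedge^lF'_C$ is the sum of the $l$ largest slopes of $F'_C$. This sum exceeds $l\mu(F'_C)$ by at most the largest excess of a step in the Harder--Narasimhan filtration of $F'_C$. By (\ref{excess}), that excess is at most $\Delta(F')+O(1)$. Using (\ref{back}), we see that all slopes of $\mathcal T$ are at most
$$\Delta(F')-x(W'_C)+O(1)=\Delta(F)+O(1)\leq M+O(1).$$

So the slopes $\mu_i$ of $\mathcal T$ lie between $-O(1)$ and $M+O(1)$, and their sum is $rx+O(1)$. Lemma \ref{sections} with $e=n-1$ gives
$$h^0(Z,\mathcal T)\leq\frac{\sum_i\big(\mu_i+(n-1)d\big)_+^{\,n-1}}{(n-1)!\,d^{n-2}}\leq\frac{\big(M+O(1)\big)^{n-2}\big(rx+O(1)\big)}{(n-1)!\,d^{n-2}}.$$
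By (\ref{excess}), $x\leq M+O(1)$. The proposition now follows from (\ref{plucker}).
\end{proof}

\subsection{Removing the unstable divisors}
We can now complete the proofs of the main results.

\begin{proof}[Proof of Theorem \ref{main}]
The lower bounds are Proposition \ref{lower}. For the upper bound, let $m\gg0$ and let $F$ be a stable reflexive sheaf with $\Delta(F)\leq m$. By Lemma \ref{trdeg}, it suffices to show that $t(F)\leq\kappa m^{n-1}+O(m^{n-2})$.

Put $\varepsilon=\kappa/2A_1$, with $A_1$ as in Proposition \ref{divisor}. We construct reflexive sheaves $F_0=F,F_1,F_2,\dots$, and write $\Delta_i=\Delta(F_i)$. Suppose that $F_i$ has been constructed and satisfies
\begin{equation}
\label{hyp}
\Delta_i\leq m,\qquad s(F_i)^2\leq m.
\end{equation}
This holds for $i=0$ by (\ref{spread}). If $J(F_i)<\varepsilon m$, we stop. Otherwise Proposition \ref{divisor} (b) applies with $M=m$. It gives a prime divisor of degree $d_i=O(1)$ and a destabilizing subspace $W_i$ with excess
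\begin{equation}
\label{large}
x_i\geq\varepsilon m/4r.
\end{equation}
Set $F_{i+1}=(F_i)_{W_i}$. By (\ref{step}),
$$\Delta_{i+1}=\Delta_i-x_i+O(1)\leq\Delta_i-\frac{\varepsilon m}{8r},\qquad s(F_{i+1})\leq s(F_i)+O(1).$$

During the first $\lceil16r/\varepsilon\rceil$ steps, $s(F_i)$ is bounded independently of $m$. So (\ref{hyp}) continues to hold, and $\Delta_i\geq-O(1)$ by Lemma \ref{surface}. After that many steps we would have $\Delta_i\leq-m$, which is impossible for $m\gg0$. Hence the process stops at some $F_b$ with $b=O(1)$. We have $s(F_i)=O(1)$ for all $i$, and
\begin{equation}
\label{total}
x_0+\dots+x_{b-1}+(\Delta_b)_+=\Delta(F)+O(1)\leq m+O(1).
\end{equation}

For the last sheaf, take $M=\max(\Delta_b,s(F_b)^2,1)$. Then $M\leq m$ and $M\leq(\Delta_b)_++O(1)$. Since $n\geq3$, Lemma \ref{trdeg} and Proposition \ref{divisor} (a) give
$$t(F_b)\leq A_1M^{n-2}(\varepsilon m+1)\leq\tfrac12\kappa\, m^{n-2}(\Delta_b)_++O(m^{n-2}).$$
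For $i<b$, apply Proposition \ref{cost} to $F_i$ with $M_i=\max(\Delta_i,1)$, and put
$$\theta_i=\Big(\frac{\delta}{d_i}\cdot\frac{M_i}{m}\Big)^{n-2}\leq1.$$
Adding up these inequalities, we obtain
\begin{equation}
\label{final}
t(F)\leq\kappa\,m^{n-2}\Big(\theta_0x_0+\dots+\theta_{b-1}x_{b-1}+\tfrac12(\Delta_b)_+\Big)+O(m^{n-2}).
\end{equation}
By (\ref{total}), the right hand side is at most $\kappa m^{n-1}+O(m^{n-2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Pn}]
Here $\delta=1$, and $\Delta-c_2$ depends only on $r$ and $c_1$. So the upper bound follows from Theorem \ref{main}. In the proof of Proposition \ref{lower}, $\Delta(F)-a$ is constant. Hence the bundles constructed there realize every large value of $c_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
The constants may now depend on $A$. A very general member $F$ of the component has $t(F)\geq\kappa m^{n-1}-Am^{n-2}$ by Lemma \ref{trdeg}. Comparing this with (\ref{total}) and (\ref{final}), we find
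$$\big(m-\Delta(F)\big)+\sum_{i<b}(1-\theta_i)x_i+\tfrac12(\Delta_b)_+=O(1).$$
All the terms are nonnegative, so each of them is bounded. Thus $\Delta(F)=m-O(1)$ and $\Delta_b=O(1)$, which forces $b\geq1$. By (\ref{large}), $\theta_i=1-O(1/m)$ for every $i<b$. For $m\gg0$ this means $d_i=\delta$ and $\Delta_i=m-O(1)$. Since $\Delta_1\leq m-\varepsilon m/8r$, we must have $b=1$.

So $F$ is an elementary transformation of $G=F_1(D)$ along a prime divisor $D$ of degree $\delta$. We have $\Delta(G)=\Delta_1=O(1)$ and $\mu_{\max}(G)-\mu_{\min}(G)\leq s(F_1)=O(1)$.
\end{proof}

\begin{remark}
The upper bound holds for vector bundles of any rank and for any values of the higher Chern classes. We have proved that it is sharp only when the higher Chern classes are left free, and, for vector bundles, only when $r\geq n$. For $r<n$ the sheaves of Section \ref{examples} are not locally free, and the argument above does not determine the leading term for bundles. On $\PP^n$ with $r=2$ and $n\geq 5$, doing so would bear on the question of whether stable bundles exist at all.
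\end{remark}

\end{document}
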